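# Noncollinear long-range magnetic order in the Kohn–Sham ground state of a hydrogen crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground state of the noncollinear Kohn–Sham model, in the local spin density approximation, for hydrogen atoms on a stretched hexagonal lattice with weak $X\alpha$ exchange. In every supercell compatible with the magnetic period, however large, the minimizer is unique up to a global spin rotation. It is an insulating spin spiral, with angles of $120^\circ$ within each layer and $180^\circ$ between layers. Collinear states, and states with the period of the nuclei, have a strictly higher energy per atom. The proof compares the continuum energy with a classical Heisenberg antiferromagnet, with an error that vanishes exactly on the ordered configurations.

## 1. Introduction

The local spin density approximation (LSDA) of von Barth and Hedin [5] is the standard first-principles theory of magnetism. Its noncollinear form, in which the direction of the magnetization may vary in space, was developed to describe frustrated solids [17, 22]. Computations in this model usually postulate a magnetic structure and then optimize within it. Mathematically, minimizers exist for neutral and positively charged molecules, by the work of Anantharaman and Cancès [2] without spin and of Gontier [12] with spin. These theorems do not describe the minimizers. In particular, they do not say whether the model produces magnetic order, or whether noncollinear states are needed in the absence of an external field.

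Existing rigorous results give partial information. The convex reduced Hartree–Fock model does not break the symmetry of a crystal [7, 8]. For large exchange coefficients, symmetry breaking was proved in fixed supercells by Ricaud [21] for an orbital-free model and by Gontier, Lewin and Nazar [14] for Kohn–Sham. It was proved for the spins of $\mathrm H_2$ by Holst et al. [15]. In the Hartree–Fock electron gas, spin waves lower the energy, but the minimizer is unknown [13]. Antiferromagnetic ground states have been identified in the Hartree–Fock theory of the Hubbard model by Bach, Lieb and Solovej [4], in the spirit of [16]. That argument uses the particle–hole symmetry of a bipartite lattice, which is absent in the continuum and on frustrated lattices. Recent work on the noncollinear theory [10] concerns the functional rather than its ground states.

In this article we identify all the ground states of a neutral, frustrated Coulomb crystal, uniformly in its volume. To our knowledge, this is the first proof of spontaneous long-range magnetic order in a continuum Kohn–Sham model. The result holds for large lattice spacing and small exchange coefficient. It does not cover Dirac's value of this coefficient.

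The mechanism is Anderson's superexchange [1], and the idea of extracting a Heisenberg model from the LSDA by freezing the exchange field comes from [20]. An expansion of the energy per atom is not enough to prove order, because slow rotations of the spins cost arbitrarily little. We therefore construct an exact critical point, and bound every error by the local distance to its rotations. Linear error terms cancel by symmetry, as in Theil's work on crystallization [23].

Section 2 introduces the model. Section 3 states the theorem and deduces it from five lemmas, which are proved in Section 4.

## 2. The local spin density approximation for a hydrogen crystal

Let $d_1,d_2,d_3$ be horizontal unit vectors with $d_1+d_2+d_3=0$, let $e_3$ be the vertical unit vector, and set $\mathcal L=\mathbb Zd_1+\mathbb Zd_2+\mathbb Ze_3$. This lattice is a stack of triangular layers. Its *edges* join sites at distance one, and the next distance is $\sqrt2$. For $L>0$ and $n\in6\mathbb N$, put
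$$\Lambda=\mathcal L/n\mathcal L,\qquad \mathbb T=\mathbb R^3/nL\mathcal L,\qquad M=n^3 .$$
We place a proton at each point $Lk$, $k\in\Lambda$, and denote its Voronoi cell by $\Omega_k$.

The neutral states are the operators on $L^2(\mathbb T,\mathbb C^2)$ in
$$\mathcal P=\{0\le\gamma\le1,\ \operatorname{Tr}\gamma=M,\ \operatorname{Tr}(-\Delta\gamma)<\infty\}.$$
Their spin density matrix, density and magnetization are $R_\gamma(x)=\gamma(x,x)$, $\rho_\gamma=\operatorname{tr}R_\gamma$ and $\mathbf m_\gamma=\operatorname{tr}(\sigma R_\gamma)$, where $\sigma$ is the vector of Pauli matrices. Let $G$ be the Coulomb kernel of $\mathbb T$ with zero mean, and let $J(f)=\frac12\iint G(x-y)f(x)f(y)$. The energy is
$$\mathcal E(\gamma)=\tfrac12\operatorname{Tr}(-\Delta\gamma)-\sum_{k\in\Lambda}\int G(x-Lk)\rho_\gamma+J(\rho_\gamma)-\alpha X(\gamma),\qquad X(\gamma)=\int_{\mathbb T}\operatorname{tr}R_\gamma^{4/3}. \tag{2.1}$$
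This is the supercell version of the functional of [12], with $g(\rho)=-2^{-1/3}\alpha\rho^{4/3}$ and no magnetic field. It is invariant under global spin rotations. A state is *collinear* if it commutes with $\sigma_3$, and *periodic* if it commutes with the translations in $L\mathcal L$.

The order that we shall find is
$$s_k^*=(\cos\theta(k),\sin\theta(k),0),\qquad \theta(k_1d_1+k_2d_2+k_3e_3)=\tfrac{2\pi}3(k_1+k_2)+\pi k_3 .$$

The parameters are measured against the Hartree hydrogen atom. The functional
$$\frac12\int|\nabla u|^2-\int \frac{u^2}{|x|}+\frac12\iint \frac{u^2(x)u^2(y)}{|x-y|}$$
has a positive radial minimizer $u$ with $\|u\|_{L^2(\mathbb R^3)}=1$ [6]. It satisfies
$$\big(-\tfrac12\Delta-\phi+\tfrac12\kappa^2\big)u=0,\qquad \phi=|x|^{-1}-u^2*|x|^{-1}>0,$$
with $\kappa\geq0$. In fact $\kappa>0$, since a positive superharmonic function is not in $L^2(\mathbb R^3)$. The radial equation and Newton's theorem give
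$$\frac{c\,e^{-\kappa|x|}}{1+|x|}\le u(x)\le\frac{Ce^{-\kappa|x|}}{1+|x|},\qquad \phi(x)\le \frac{Ce^{-2\kappa|x|}}{|x|}. \tag{2.2}$$
We define
$$I=\int_{\mathbb R^3}u^{8/3},\qquad t=\int_{\mathbb R^3}\phi(x)u(x)u(x-Le_3)\,dx,\qquad \tau=\frac t\alpha .$$
By (2.2), the hopping integral $t$ is of order $e^{-\kappa L}/L$.

## 3. A long-range order result for the Kohn–Sham LSDA model

**Theorem 1.** *There are constants $\tau_0,c,C>0$ with the following property. For every $\tau_1\in(0,\tau_0)$ there is $L_0$ such that, if $L\ge L_0$ and $\tau_1\le\tau\le\tau_0$, then for every $n\in6\mathbb N$:*

1. *$\mathcal E$ has a minimizer $\gamma_*$ on $\mathcal P$, which is unique up to global spin rotations.*
2. *$\gamma_*$ is the projector onto the $M$ lowest eigenvectors of its Kohn–Sham Hamiltonian. The gap above them is $\frac43\alpha I\,(1+O(\tau^{2/3}))$.*
3. *The density of $\gamma_*$ is $L\mathcal L$-periodic. After a global spin rotation, its magnetization is horizontal, $\mathbf m_*(x+Lk)$ is obtained by rotating $\mathbf m_*(x)$ through $\theta(k)$ about $e_3$, and*
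$$\int_{\Omega_k}\mathbf m_*=m_0\,s_k^*\quad\text{for all }k,\qquad m_0\ge1-C\tau^2 .$$
4. *Every collinear state and every periodic state satisfies $\mathcal E(\gamma)\ge\mathcal E(\gamma_*)+c\,\alpha\tau^2M$.*

**Remark 1.** No symmetry is imposed on the competitors, and $L_0$ does not depend on $n$. Hence the order persists as $n\to\infty$. Neither the collinear model nor the model with the period of the nuclei gives the correct energy per atom in this limit.

**Remark 2.** The hypotheses describe a region of the $(\alpha,L)$ plane with nonempty interior, in which $\alpha$ is a large multiple of $t$. Thus $\alpha$ is exponentially small in $L$. The Coulomb interactions have their physical strength.

*Proof of Theorem 1.* The constants $c,C$ do not depend on $\tau_1,\tau,L,n$ or on the state. We write $A\lesssim B$, or $A=\widetilde O(B)$, if $|A|\le C_{\tau_1}L^CB$. In particular $\alpha\lesssim e^{-\kappa L}\lesssim\alpha$. The symbol $o(1)$ refers to $L\to\infty$ at fixed $\tau_1$, uniformly in everything else. We choose $\tau_0$ small first, and then $L_0$ large.

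On $\Omega_k$ we abbreviate $u(x-Lk)$ to $u$. For an operator acting between $\ell^2(\Lambda)$ and $L^2(\mathbb T)$, or on one of them, let $A_{kl}$ be its block between the sites or cells $k$ and $l$. The norm
$$\|A\|_*=\max\Big(\sup_k\sum_le^{|k-l|}\|A_{kl}\|,\ \sup_l\sum_ke^{|k-l|}\|A_{kl}\|\Big)$$
is submultiplicative and dominates the operator norm.

If $B$ is a Hilbert–Schmidt operator with values in $L^2(\mathbb T,\mathbb C^2)$, its *row* $B(x)$ is the corresponding map into $\mathbb C^2$. Thus $R_{BB^*}(x)=B(x)B(x)^*$. We write $|\cdot|$ for the Hilbert–Schmidt norm of a row or matrix. The Lieb–Thirring inequality [19], localized to unit cubes, gives
$$\int_{\mathbb T}\big(|B(x)|^2+|B(x)|^{10/3}\big)\le C\operatorname{Tr}B^*(1-\Delta)B\qquad\text{if }\|B\|\le2. \tag{3.1}$$

Set
$$\rho_0=\sum_{k\in\mathcal L}u^2(\cdot-Lk),\qquad h=-\tfrac12\Delta-\sum_{k\in\mathcal L}\phi(\cdot-Lk)+\tfrac12\kappa^2 .$$
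Completing the square in the Hartree term gives, up to a constant that we drop,
$$\mathcal E(\gamma)=\operatorname{Tr}(h\gamma)+J(\rho_\gamma-\rho_0)-\alpha X(\gamma). \tag{3.2}$$

Let $T$ be $-t$ times the adjacency matrix of $\Lambda$. Let $\mathcal K$ be the group of order six generated by the rotation through $2\pi/3$ about $e_3$ and the reflection $x_3\mapsto-x_3$. It preserves $s^*$, and $\sum_{p\in\mathcal K}p=0$. We begin with a tight-binding estimate of a familiar type (compare [11]).

**Lemma 1.** *There is a real isometry $W:\ell^2(\Lambda)\to L^2(\mathbb T)$, with columns $w_k$, which intertwines the lattice translations and $\mathcal K$, and satisfies*
$$\sum_le^{|k-l|}\sup_{\Omega_k}|w_l-\delta_{kl}u|\lesssim\alpha^{1/2},\qquad \|hW\|_*\lesssim\alpha,\qquad\|W^*hW-T\|_*\lesssim\alpha^{7/5}. \tag{3.3}$$
*If $0\le\Gamma\le1$ on $\ell^2(\Lambda,\mathbb C^2)$ and $\operatorname{tr}\Gamma_{kk}=\nu$ for all $k$, then $W\Gamma W^*$ has density $\nu\rho_0+\widetilde O(\alpha)$, uniformly.*

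*With $\Pi=WW^*$, we have $\Pi^\perp h\Pi^\perp\ge c\,\Pi^\perp(1-\Delta)\Pi^\perp$. For $|z|\le c$, the resolvent $Q(z)$ of $\Pi^\perp h\Pi^\perp$ on $\operatorname{Ran}\Pi^\perp$ satisfies*
$$\|Q(z)\|_*+\sup_k\sum_le^{|k-l|}\sup_{x\in\Omega_k}\big|(Q(z)\mathbf 1_{\Omega_l})(x)\big|\le C. \tag{3.4}$$

Next we construct the candidate minimizer. Let $\mathcal P_{\rm sym}\subset\mathcal P$ consist of the states invariant under conjugation by:

- each translation by $Lk$, combined with the spin rotation through $\theta(k)$ about $e_3$;
- the elements of $\mathcal K$, acting on the space variable;
- complex conjugation followed by $\sigma_1$, which changes the sign of the third component of the magnetization.

For $s:\Lambda\to\mathbb R^3$, set
$$\tilde s_k=\frac1{3\sqrt3}\sum_{j=1}^3(s_{k+d_j}-s_{k-d_j}),\qquad P(s_k)=\tfrac12(1+\sigma\cdot s_k).$$
Note that $\tilde s^*_k=e_3\times s_k^*$.

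**Lemma 2.** *$\mathcal E$ has a minimizer $\gamma_*$ on $\mathcal P_{\rm sym}$ such that*
$$\Gamma^*_{kk}:=(W^*\gamma_*W)_{kk}=(1-x_*)P(s_k^*)+y_*P(-s_k^*),\qquad0\le x_*,y_*\le C\tau^2,$$
*and $R_*=u^2\Gamma^*_{kk}+\widetilde O(\alpha^{1/2})$ uniformly on $\Omega_k$. The potential $v_*=G*(\rho_*-\rho_0)$ is periodic, and $\|v_*\|_\infty\lesssim\alpha$. Moreover,*
$$Y_*:=\tfrac43\alpha R_*^{1/3}=f_0+f_1\,\sigma\cdot s_k^*+f_2\,\sigma\cdot\tilde s_k^*\quad\text{on }\Omega_k,$$
*where the $f_j$ are real, periodic and $\mathcal K$-invariant, and*
$$|f_0|+|f_1|\le C\alpha,\qquad|f_2|\lesssim\alpha^{7/6},\qquad\lambda:=2\int_{\Omega_0}f_1u^2=\tfrac43\alpha I\big(1+O(\tau^{2/3})\big).$$
*Finally, $\gamma_*$ minimizes $\operatorname{Tr}\big((h+v_*-Y_*)\gamma\big)$ over all of $\mathcal P$.*

For a configuration $s$ of unit vectors, its excess Heisenberg energy is
$$\mathcal D(s)=\sum_{\text{edges }kl}(s_k\cdot s_l-s_k^*\cdot s_l^*)=\frac14\sum_{\triangle}\Big|\sum_{k\in\triangle}s_k\Big|^2+\frac12\sum_k|s_k+s_{k+e_3}|^2, \tag{3.5}$$
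where $\triangle$ runs over the $2M$ elementary triangles. It controls the local distance to the rotations of $s^*$.

**Lemma 3.** *There are rotations $g_k\in SO(3)$ with $g_ks_k^*=s_k$ such that the numbers*
$$\varepsilon_k=\sup_l\,(1+|l-k|)^{-3}\,|s_l-g_ks_l^*|$$
*satisfy $\sum_k\varepsilon_k^2\le C\mathcal D(s)$.*

We now freeze the exchange field along an arbitrary $s$. With $\mu=\int_{\Omega_0}(v_*-f_0)u^2$ and $c_\alpha=27/(256\alpha^3)$, define
$$Y[s]=f_0+f_1\,\sigma\cdot s_k+f_2\,\sigma\cdot\tilde s_k\ \text{ on }\Omega_k,\qquad H[s]=h+v_*-Y[s]-\mu,$$
$$\gamma[s]=\mathbf 1(H[s]<0),\qquad\mathcal H(s)=\operatorname{Tr}(H[s]\gamma[s])+c_\alpha\int\operatorname{tr}Y[s]^4 .$$
These objects are covariant under global rotations of $s$.

**Lemma 4.** *Let $s$ be any configuration of unit vectors.*

(i) *The $M$ lowest eigenvalues of $H[s]$ are $-\lambda/2+O(\alpha\tau)$, and the next $M$ are $\lambda/2+O(\alpha\tau)$. Moreover,*
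$$|H[s]|\ge0.65\,\alpha I+c\,\alpha^{1/4}\,\Pi^\perp(1-\Delta)\Pi^\perp .$$

(ii) *On $\Omega_k$ we have $\gamma[s](x)=u\,w_k^*\gamma[s]+r_k(x;s)$ with $|r_k|\lesssim\alpha^{1/2}$, and*
$$\big|w_k^*(\gamma[s]-\gamma[g_ks^*])\big|\le C\tau\varepsilon_k,\qquad\sup_{\Omega_k}|r_k(\cdot\,;s)-r_k(\cdot\,;g_ks^*)|\lesssim\alpha^{1/2}\varepsilon_k .$$

(iii) *$\mathcal H(s)-\mathcal H(s^*)=\big(t^2/\lambda+O(\alpha\tau^3)\big)\mathcal D(s)$.*

By (i) and the last assertion of Lemma 2, $\gamma[s^*]=\gamma_*$. Introduce
$$\mathcal G(R,Y)=\alpha\operatorname{tr}R^{4/3}+c_\alpha\operatorname{tr}Y^4-\operatorname{tr}(YR),$$
which vanishes at $(R_*,Y_*)$. For every $\gamma\in\mathcal P$ and every $s$, (3.2) gives the identity
$$\begin{aligned}\mathcal E(\gamma)-\mathcal E(\gamma_*)={}&\mathcal H(s)-\mathcal H(s^*)+\operatorname{Tr}\big(H[s](\gamma-\gamma[s])\big)\\&+J(\rho_\gamma-\rho_*)-\int\mathcal G(R_\gamma,Y[s]).\end{aligned} \tag{3.6}$$

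Given $\gamma$, we choose $s$ by diagonalizing its on-site blocks:
$$(W^*\gamma W)_{kk}=(1-x_k)P(s_k)+y_kP(-s_k),\qquad x_k,y_k\ge0,\quad x_k+y_k\le1. \tag{3.7}$$
On two copies of $L^2(\mathbb T,\mathbb C^2)$, define
$$B=\big(\gamma,\sqrt{\gamma-\gamma^2}\,\big),\qquad Z=B-(\gamma[s],0).$$
Then $BB^*=\gamma$ and $ZZ^*=(\gamma-\gamma[s])^2+\gamma-\gamma^2$. Since $|H[s]|=H[s](1-2\gamma[s])$, we obtain the identity behind the inequality of [3]:
$$\operatorname{Tr}\big(H[s](\gamma-\gamma[s])\big)=\operatorname{Tr}Z^*|H[s]|Z. \tag{3.8}$$
Put $A_k=|w_k^*Z|^2$ and $\mathcal N=\operatorname{Tr}Z^*\Pi^\perp(1-\Delta)\Pi^\perp Z$. The last lemma controls the negative term in (3.6).

**Lemma 5.** *With $s$ chosen as in (3.7),*
$$\int\mathcal G(R_\gamma,Y[s])\le0.63\,\alpha I\sum_kA_k+\frac{t^2}{4\lambda}\mathcal D(s)+C\alpha\big(\mathcal N+J(\rho_\gamma-\rho_*)\big).$$

Insert (3.8) and Lemmas 4 and 5 into (3.6). Since $t^2/\lambda\ge c\alpha\tau^2$, we find
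$$\mathcal E(\gamma)-\mathcal E(\gamma_*)\ge\frac{t^2}{2\lambda}\mathcal D(s)+c\alpha\operatorname{Tr}ZZ^*\qquad\text{for all }\gamma\in\mathcal P. \tag{3.9}$$
Hence $\gamma_*$ is a global minimizer. Any other minimizer has $\mathcal D(s)=0$ and $Z=0$. Lemma 3 then gives $s=gs^*$ for a single rotation $g$, so that $\gamma=\gamma[gs^*]$ is a rotation of $\gamma_*$. This proves assertion 1.

Assertion 2 follows from Lemma 4(i). Assertion 3 follows from the symmetries of $\gamma_*$ and the formula for $R_*$ in Lemma 2.

For a collinear state we may take $s_k=\pm e_3$ in (3.7). Each triangle then contributes at least $1/4$ to (3.5). For a periodic state we may take $s$ constant. In both cases $\mathcal D(s)\ge M/2$, and (3.9) gives assertion 4. ∎

## 4. Proofs of the lemmas

### Proof of Lemma 1

Write $u_k,\phi_k$ for the translates of $u,\phi$ by $Lk$, $k\in\mathcal L$. By (2.2) and the triangle inequality,
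$$u_ku_l\le Ce^{-(\kappa L-1)|k-l|}e^{-|x-Lk|/L},\qquad\phi_mu_l\le Ce^{-\kappa L|m-l|}\,\frac{e^{-\kappa|x-Lm|}}{|x-Lm|},$$
$$u_k\phi_mu_l\le Ce^{-(\kappa L-1)(|k-m|+|l-m|)}\,\frac{e^{-|x-Lm|/L}}{|x-Lm|}.$$
Also $u_l\le Ce^{-\kappa L|k-l|/2}$ on $\Omega_k$.

Let $U$ be the operator whose columns are the periodizations of the $u_k$. Since $hu_l=-\sum_{m\ne l}\phi_mu_l$, these bounds give $\|U^*U-1\|_*\lesssim\alpha$ and $\|hU\|_*\lesssim\alpha$. In
$$\langle u_k,hu_l\rangle=-\sum_{m\ne l}\int u_k\phi_mu_l,$$
the terms with $m=k$ and $|k-l|=1$ produce $T$. The other terms with $m=k$ have total $*$-norm $\widetilde O(\alpha^{\sqrt2})$, and those with $m\neq k$ have total $*$-norm $\widetilde O(\alpha^2)$.

Set $W=U(U^*U)^{-1/2}$. Expanding the inverse square root proves (3.3). The density formula follows from $\sum_{k\ne l}u_ku_l\lesssim\alpha$.

Take an IMS partition of unity with gradients $O(1/L)$. Its functions $\chi_k$ equal one on $B(Lk,L/4)$ and are supported in $B(Lk,L/2)$, and one further function covers the remainder. Zero is a simple isolated ground state eigenvalue of the atomic operator, so
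$$h\ge c-C\sum_k|\chi_ku_k\rangle\langle\chi_ku_k|-o(1)\ge c-C\Pi-o(1).$$
Together with $h\ge-\Delta/4-C$, this proves the lower bound on $\Pi^\perp h\Pi^\perp$.

The operator $h^\flat=\Pi^\perp h\Pi^\perp+\Pi\geq c$ differs from $h$ by a bounded operator $K$. The functions $w_k$ and $hw_k$ decay exponentially at a rate independent of $L$. Hence $\|e^FKe^{-F}-K\|\le C\|\nabla F\|_\infty$ when $\|\nabla F\|_\infty$ is small. The Combes–Thomas argument [9] gives, for small $z$,
$$\|\mathbf 1_E(h^\flat-z)^{-1}\mathbf 1_{E'}\|\le Ce^{-c\operatorname{dist}(E,E')}.$$
The interior $H^2$ estimate on unit balls and the embedding $H^2\subset L^\infty$ give the same bound for the rows. Since $Q(z)=(h^\flat-z)^{-1}-\Pi/(1-z)$, (3.4) follows. ∎

### Proof of Lemma 2

The set $\mathcal P_{\rm sym}$ is convex and contains $W\Gamma^0W^*$, where $\Gamma^0=\bigoplus_kP(s_k^*)$. On the torus, the direct method gives a minimizer $\gamma_*$. Set $\Gamma=W^*\gamma_*W$. By symmetry, after a spin rotation about $e_3$, the block $\Gamma_{kk}$ has the stated form with $1-x_*\ge y_*$.

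*Step 1: the state lies almost in the lowest band.* Let $\mathcal N_*=\operatorname{Tr}(1-\Delta)\Pi^\perp\gamma_*\Pi^\perp$. Lemma 1 gives
$$\operatorname{Tr}(h\gamma_*)\ge\operatorname{tr}(W^*hW\,\Gamma)+c\mathcal N_*-\widetilde O\big(\alpha\sqrt{M\mathcal N_*}\big).$$
Split $\gamma_*^{1/2}=B_1+B_2$ with $B_1=\Pi\gamma_*^{1/2}$, whose rows are bounded. Changing $B_1$ to $B_1+B_2$ changes the integrand of $X$ by at most $C(|B_1|^{5/3}|B_2|+|B_2|^{8/3})$. By (3.1),
$$X(\gamma_*)\le X(W\Gamma W^*)+C\big(\sqrt{M\mathcal N_*}+\mathcal N_*\big).$$

Choose $0\le\eta\le\mathcal N_*/M$ so that $\Gamma'=\Gamma+\eta(1-\Gamma)$ has trace $M$. Then $W\Gamma'W^*\in\mathcal P_{\rm sym}$, and $X(W\Gamma'W^*)\geq X(W\Gamma W^*)$. Its density is periodic and equals $\rho_0+\widetilde O(\alpha)$, so its Hartree term in (3.2) is $\widetilde O(\alpha^2M)$. Comparing the two energies yields
$$\mathcal N_*+J(\rho_*-\rho_0)\lesssim\alpha^2M. \tag{4.1}$$
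In particular, $0\le x_*-y_*\lesssim\alpha^2$ and $y_*\le1/2$.

*Step 2: polarization.* By (3.3),
$$X(W\Gamma W^*)=MI\big((1-x_*)^{4/3}+y_*^{4/3}\big)+o(M)\le MI(1-x_*/5)+o(M).$$
The inequality $\Gamma^2\le\Gamma$ gives $\sum_{l\ne k}|\Gamma_{kl}|^2\le x_*+y_*$, so $|\operatorname{tr}T\Gamma|\le CtM\sqrt{x_*}$. The state $W\Gamma^0W^*$ has energy $-\alpha IM+o(\alpha M)$. Therefore $x_*\le C\tau\sqrt{x_*}+o(1)$, which gives $x_*\le C\tau^2$.

*Step 3: uniform bounds.* The first-order condition says that $\gamma_*$ minimizes $\operatorname{Tr}(H_*\gamma)$ on $\mathcal P_{\rm sym}$, where $H_*=h+v_*-Y_*$. The operator $H_*$ has the same symmetries as $\gamma_*$. Averaging over this finite group extends the minimality to $\mathcal P$.

By (4.1), (3.1) and the symmetries, $v_*$ and $Y_*$ are $\widetilde O(\alpha)$ in $L^2$ on each cell. Thus $\|(v_*-Y_*)(1-\Delta)^{-1}\|\lesssim\alpha$. It follows that $H_*$ has $2M$ eigenvalues of size $\widetilde O(\alpha)$, and that the rest of its spectrum lies above $c$.

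Let $\Pi_*$ be the spectral projector of these eigenvalues. Then $\gamma_*=\Pi_*\gamma_*$ and $\|h\Pi_*\|\lesssim\alpha$. The identity
$$\Pi^\perp\Pi_*=Q(0)\,(h\Pi_*-h\Pi\Pi_*)$$
and (3.4) show that the rows of $\Pi^\perp\gamma_*^{1/2}$ are $\widetilde O(\alpha)$, uniformly. Lemma 1 now gives the formula for $R_*$, as well as $\|\rho_*-\rho_0\|_\infty\lesssim\alpha$. The bound on $v_*$ follows by periodicity.

For nonnegative matrices, $\|R^{1/3}-R'^{1/3}\|\le\|R-R'\|^{1/3}$. Hence
$$Y_*=\tfrac43\alpha u^{2/3}\,\Gamma_{kk}^{1/3}+\widetilde O(\alpha^{7/6})\quad\text{on }\Omega_k .$$
By symmetry, $Y_*$ has no $\sigma_3$ component, and its coefficients in the basis $1,\sigma\cdot s_k^*,\sigma\cdot\tilde s^*_k$ are periodic and $\mathcal K$-invariant. The bounds on the $f_j$ and the formula for $\lambda$ follow. ∎

### Proof of Lemma 3

Fix a triangle containing $k$, and let $\eta$ be the length of the sum of its three spins. Any two of these spins have scalar product $-\frac12+O(\eta)$. There is therefore a rotation $g_k$ with $g_ks_k^*=s_k$ such that $\xi=s-g_ks^*$ is $O(\eta)$ on this triangle.

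The sum of $\xi$ over any triangle or vertical edge equals the corresponding sum of $s$. On passing to an adjacent triangle in the same layer, the maximum of $|\xi|$ increases by at most the lengths of the two triangle sums. On passing along a vertical edge, $|\xi|$ increases by at most the length of the edge sum.

Write (3.5) as $\sum_m\mathcal D_m$, assigning each term to one of its sites. A path of length $C(1+|l-k|)$ and the Cauchy–Schwarz inequality give
$$|\xi_l|^2\le C(1+|l-k|)\sum_{|m-k|\le C(1+|l-k|)}\mathcal D_m .$$
Hence $\varepsilon_k^2\le C\sum_m(1+|m-k|)^{-5}\mathcal D_m$. Summing over $k$ proves the lemma. ∎

### Proof of Lemma 4

*Step 1: dependence on the spins.* Let $S$ and $\tilde S$ denote multiplication by $\sigma\cdot s_k$ and $\sigma\cdot\tilde s_k$ on the site or cell $k$. A *word* is a product
$$O_0S_1O_1\cdots S_pO_p,\qquad S_j\in\{S,\tilde S\},$$
where the $O_j$ are independent of $s$ and act trivially on spin. The *size* of a series of words is the sum of the numbers $10^p\prod_j\|O_j\|_*$. Sizes are submultiplicative.

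Let $O(s)$ be a series of size $\nu$. Suppose that $|s_l|,|s'_l|\le1$ and $|s_l-s'_l|\le\varepsilon(1+|l-k|)^3$ for all $l$. Then the $k$-th block row satisfies
$$\|\mathbf 1_k(O(s')-O(s))\|\le C\nu\varepsilon. \tag{4.2}$$
If $O$ acts on $\ell^2(\Lambda,\mathbb C^2)$, the function $F(s)=\operatorname{tr}O(s)_{kk}$ satisfies
$$\sum_le^{|l-k|}|\nabla_lF|\le C\nu,\qquad|F(s')-F(s)-\nabla F(s)\cdot(s'-s)|\le C\nu\varepsilon^2. \tag{4.3}$$

To see this, expand each word as a sum over paths of cells starting at $k$. The exponential of the length of a path bounds $e^{|l-k|}$ for each visited cell $l$. It therefore absorbs the polynomial weights from one or two differentiations. There are at most $p^2$ differentiated terms, and $\|S_j\|\le2$.

If the first factor $O_0$ satisfies a pointwise row bound, as in (3.3) or (3.4), the same argument gives (4.2) pointwise on $\Omega_k$.

*Step 2: reduction to the lattice.* Write $H=H[s]$. The operator $H-h$ has size $\widetilde O(\alpha)$. By (3.4) and a Neumann series, the resolvent $Q_s(z)$ of $\Pi^\perp H\Pi^\perp$ on $\operatorname{Ran}\Pi^\perp$ has size at most $C$ for $|z|\le c$. The Schur complement is
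$$\mathcal F(z)=W^*(H-z)W-W^*HQ_s(z)HW=-\tfrac\lambda2S-z+T+E(z).$$
The remainder $E(z)$ has size $\widetilde O(\alpha^{7/6})$. Indeed:

- $W^*hW-T$ contributes $\widetilde O(\alpha^{7/5})$;
- replacing $w_k$ by $u\mathbf 1_{\Omega_k}$ in $W^*(H-h)W$ costs $\widetilde O(\alpha^{3/2})$;
- the term containing $f_2$ contributes $\widetilde O(\alpha^{7/6})$;
- the term containing $Q_s$ contributes $\widetilde O(\alpha^2)$.

The eigenvalues of $H$ in $|z|\le c$ are the zeros of $\det\mathcal F$, with multiplicity. Since $\|T+E\|\le C\alpha\tau$, Rouché's theorem locates $M$ of them within $C\alpha\tau$ of each of $\pm\lambda/2$, and there are no others in this disc. Lemma 1 also gives
$$H\ge c\,\Pi^\perp(1-\Delta)\Pi^\perp-\widetilde O(\alpha).$$
Thus there is no spectrum below $-c$, and $|H|\ge\lambda/2-C\alpha\tau$. Combine this bound with the last display and $|H|\geq H$, using the weights $1-\alpha^{1/4}$ and $\alpha^{1/4}$. Since $\lambda/2=\frac23\alpha I(1+O(\tau^{2/3}))$, this proves (i).

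On the circle $|z+\lambda/2|=\lambda/4$, the operator
$$\mathcal R(z)=\big(-\tfrac\lambda2S-z\big)^{-1}=\frac{\lambda S/2-z}{z^2-\lambda^2/4}$$
has size at most $C/\alpha$. We use the last expression also for spins that are not of unit length. The block inversion formula gives
$$\gamma[s]=-\frac1{2\pi i}\oint(W-Q_sHW)\,\mathcal F^{-1}\,(W^*-W^*HQ_s)\,dz,$$
where $\mathcal F^{-1}-\mathcal R$ has size at most $C\tau/\alpha$. Thus $W^*\gamma[s]$ equals $\frac12(1+S)W^*$ plus a series of size $C\tau$. The $k$-th row of the leading term is the same for $s$ and $g_ks^*$, because these configurations agree at $k$.

On $\Omega_k$,
$$r_k=\sum_l(w_l-\delta_{kl}u)\,w_l^*\gamma[s]+(\Pi^\perp\gamma[s])(x).$$
The last term is a contour integral of $Q(z)$ times a series of size $\widetilde O(1)$, over a circle of length $O(\alpha)$. Now (3.3), (3.4) and (4.2) give (ii).

*Step 3: the effective spin energy.* The argument principle and an integration by parts give
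$$\operatorname{Tr}(H\gamma[s])=-\frac{M\lambda}2-\frac1{2\pi i}\oint\operatorname{tr}\log\big(1+\mathcal R(T+E)\big)\,dz .$$
Expand the logarithm. The term linear in $T$ vanishes, since $T_{kk}=0$. With $P=\frac12(1+S)$, the term quadratic in $T$ is
$$-\frac1\lambda\operatorname{tr}(PTP^\perp T)=-\frac{t^2}\lambda\sum_{\text{edges }kl}(1-s_k\cdot s_l).$$
After integration, the remaining terms have size at most $C\alpha\tau^3+\widetilde O(\alpha^{7/6})$.

The integral $c_\alpha\int_{\Omega_k}\operatorname{tr}Y[s]^4$ is independent of the unit spins when $f_2=0$. It is therefore a constant plus a polynomial in $s_k,\tilde s_k$ with coefficients $\widetilde O(\alpha^{7/6})$. Altogether,
$$\mathcal H(s)=\text{const}+\frac{t^2}\lambda\mathcal D(s)+\sum_kF_k(s), \tag{4.4}$$
where each $F_k$ satisfies (4.3) with $\nu=C\alpha\tau^3$.

The functions $F_k$ are translates of $F_0$, which is $\mathcal K$-invariant. They are also invariant under global $O(3)$ transformations of $s$. For reflections, this follows by conjugating with $\sigma_1$ and complex conjugation, and using the symmetry of the contour.

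*Step 4: cancellation of the linear terms.* Reflection invariance shows that $\nabla_lF_k(s^*)$ is horizontal. We may thus write
$$\nabla_lF_k(s^*)=b_{l-k}\,\tilde s_l^*+b'_{l-k}\,s_l^*,$$
where $b$ is $\mathcal K$-invariant and $\sum_ve^{|v|}(|b_v|+|b'_v|)\le C\nu$. Put
$$\zeta^k_l=g_k^{-1}s_l-s_l^*,\qquad\vartheta_l^k=\tilde s_l^*\cdot\zeta_l^k,\qquad\Theta_v=\sum_k\vartheta^k_{k+v}.$$
Since the spins have unit length, $s_l^*\cdot\zeta_l^k=-\frac12|\zeta_l^k|^2$. Rotation invariance, (4.3) and Lemma 3 give
$$\sum_k\big(F_k(s)-F_k(s^*)\big)=\sum_vb_v\Theta_v+O(\nu\mathcal D(s)). \tag{4.5}$$

Let $m=k+v$ and $l=m+v'$. Both $g_ks^*$ and $g_ms^*$ approximate $s$ on a triangle at $m$. Hence, for some vector $\omega$,
$$g_k^{-1}g_m=1+\omega\times\cdot\;+O(|\omega|^2),\qquad|\omega|\le C(1+|v|)^3(\varepsilon_k+\varepsilon_m).$$
Since $s_l^*\times\tilde s_l^*=e_3$ at every site, we obtain $\vartheta_l^k=\omega_3+\vartheta_l^m$ and $\vartheta_m^k=\omega_3$, up to quadratic errors. Summing over $k$ gives
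$$|\Theta_{v+v'}-\Theta_v-\Theta_{v'}|\le C(1+|v|+|v'|)^6\,\mathcal D(s).$$
Now $\Theta_0=0$ and $\sum_{p\in\mathcal K}pv=0$. It follows that
$$\Big|\sum_{p\in\mathcal K}\Theta_{pv}\Big|\le C(1+|v|)^6\,\mathcal D(s).$$
As $b$ is $\mathcal K$-invariant and decays exponentially, the right side of (4.5) is $O(\nu\mathcal D(s))$. Together with (4.4), this proves (iii). ∎

### Proof of Lemma 5

*Step 1: a reference state for each cell.* Set $B^k=(\gamma[g_ks^*],0)$. Let $R^k$ and $Y^k$ be the rotations of $R_*$ and $Y_*$ by $g_k$. Put $\delta_k=w_k^*(B-B^k)$, and define $\delta'$ on $\Omega_k$ by
$$B(x)-B^k(x)=u\,\delta_k+\delta'(x).$$
Lemma 4(ii), (3.3) and (3.1) give
$$|\delta_k|\le\sqrt{A_k}+C\tau\varepsilon_k,\qquad\int_{\mathbb T}\big(|\delta'|^2+|\delta'|^{8/3}\big)\le C\mathcal N+o(1)\sum_k(A_k+\varepsilon_k^2). \tag{4.6}$$
The numbers $A_k,\varepsilon_k,|\delta_k|$ and the rows $B^k(x)$ are uniformly bounded.

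On $\Omega_k$, the fields $Y[s]$ and $Y^k$ differ only through the term containing $f_2$. Thus $|Y[s]-Y^k|\lesssim\alpha^{7/6}\varepsilon_k$. Expand $\mathcal G$ in $Y$ and use $4c_\alpha(Y^k)^3=R^k$. This gives
$$\int_{\Omega_k}\mathcal G(R_\gamma,Y[s])\le\int_{\Omega_k}\mathcal G(R_\gamma,Y^k)+o(\alpha)\Big(\varepsilon_k^2+\int_{\Omega_k}|B-B^k|^2\Big). \tag{4.7}$$

*Step 2: reduction to two numbers per site.* Let $\Psi(B)=\operatorname{tr}(BB^*)^{4/3}$ for a row $B$. The trace of a $C^2$ function of a Hermitian matrix is $C^2$ [18]. Applied to $|x|^{8/3}$ and the Hermitian dilation of $B$, this shows that $\Psi$ is $C^2$. Each estimate below involves a bounded number of rows, so it takes place in a space of fixed finite dimension.

Define $\mathfrak b(B_0,\delta)=\alpha^{-1}\mathcal G(R,Y)$ for $R=(B_0+\delta)(B_0+\delta)^*$ and $Y=\frac43\alpha(B_0B_0^*)^{1/3}$. This function is nonnegative by convexity of $R\mapsto\operatorname{tr}R^{4/3}$. Taylor's formula gives
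$$\mathfrak b(B_0,\delta)=\int_0^1(1-\xi)\,\Psi''(B_0+\xi\delta)[\delta,\delta]\,d\xi-\tfrac43\operatorname{tr}\big((B_0B_0^*)^{1/3}\delta\delta^*\big). \tag{4.8}$$
For bounded $B_0$, its Hessian in $\delta$ is $O(1+|\delta|^{2/3})$. A nonnegative function with this property satisfies $|\nabla\mathfrak b|^2\le C\mathfrak b$ on bounded sets. Consequently,
$$\mathfrak b(B^k,u\delta_k+\delta')\le1.02\,\mathfrak b(B^k,u\delta_k)+C\big(|\delta'|^2+|\delta'|^{8/3}\big).$$

We have $B^k(x)=u\,w_k^*B^k+o(1)$ uniformly on $\Omega_k$. By (4.8) and uniform continuity, replacing $B^k(x)$ by $u\,w_k^*B^k$ on the right costs only $o(1)u^2|\delta_k|^2$. The two on-site blocks commute, by our choice (3.7) of $s_k$. Homogeneity therefore gives
$$\int_{\Omega_k}\mathcal G(R_\gamma,Y^k)\le1.02\,\alpha I\,\mathfrak s_k+o(\alpha)|\delta_k|^2+C\alpha\int_{\Omega_k}\big(|\delta'|^2+|\delta'|^{8/3}\big), \tag{4.9}$$
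where
$$\mathfrak s_k=\beta(1-x_k\,|\,1-x_*)+\beta(y_k\,|\,y_*),\qquad\beta(a|b)=a^{4/3}-b^{4/3}-\tfrac43b^{1/3}(a-b).$$

Observe that $BB^*=\gamma$ and $((1,0)-B)((1,0)-B)^*=1-\gamma$. Hence $\sqrt{y_k}$ is the norm of the minority-spin component of $w_k^*B$, and $\sqrt{x_k}$ is the norm of the majority-spin component of $w_k^*((1,0)-B)$. The same holds for $B^k$, with $x_*,y_*$. By the triangle inequality,
$$(\sqrt{x_k}-\sqrt{x_*})^2+(\sqrt{y_k}-\sqrt{y_*})^2\le|\delta_k|^2. \tag{4.10}$$

*Step 3: the on-site inequality.* Fix a small constant $r>0$, and take $\tau_0$ small depending on $r$.

Suppose first that $x_k+y_k\le r$. We have
$$\beta(a|b)\le C\max(a,b)^{1/3}(\sqrt a-\sqrt b)^2,\qquad\beta(1-x_k|1-x_*)\le C(x_k-x_*)^2 .$$
By (4.10) and (4.6),
$$\mathfrak s_k\le Cr^{1/3}(A_k+\tau^2\varepsilon_k^2), \tag{4.11}$$
with $C$ independent of $r$. Using Lemma 3 and $t^2/\lambda\ge c\alpha\tau^2$, fix $r$ so small that the coefficient of $A_k$ is at most $0.61$ and the terms in $\varepsilon_k^2$ contribute at most $t^2\mathcal D(s)/(8\lambda)$ to the sum of (4.9).

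Suppose next that $x_k+y_k>r$. For $x_*=y_*=0$, the function $\mathfrak s_k$ would be
$$\mathfrak s^0(x,y)=(1-x)^{4/3}-1+\tfrac43x+y^{4/3}.$$
On the diagonal $x=y\le\frac12$, it is at most $(\frac43-\frac15)x=\frac{17}{30}(x+y)$. By compactness there is $K=K(r)$ such that
$$\mathfrak s^0(x,y)\le0.6\,(x+y)+K(x-y)^2\qquad\text{for }x,y\geq 0,\ r\le x+y\le1 .$$
Moreover, $\mathfrak s_k=\mathfrak s^0(x_k,y_k)+O(\tau^{2/3})$. By (4.10) and (4.6), $x_k+y_k\le A_k+C\tau$, so that $A_k\ge r/2$. For small $\tau_0$ we conclude that
$$\mathfrak s_k\le0.61A_k+Kq_k^2,\qquad q_k=(y_k-x_k)-(y_*-x_*). \tag{4.12}$$

*Step 4: charge fluctuations.* Let $\chi_k$ be the translate to $Lk$ of a fixed nonzero smooth function $\chi\geq0$ supported in the unit ball. Testing against linear combinations of the $\chi_k$ gives
$$\sum_k\Big|\int\chi_k(\rho_\gamma-\rho_*)\Big|^2\le CJ(\rho_\gamma-\rho_*).$$
On $\Omega_k$ we have $\rho_\gamma-\rho_*=|B|^2-|B^k|^2$, and hence
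$$\rho_\gamma-\rho_*=u^2q_k+o(1)|\delta_k|+O\big(|\delta'|+|\delta'|^2\big).$$
Since $q_k$ is bounded, it follows that
$$\sum_kq_k^2\le CJ(\rho_\gamma-\rho_*)+C\int|\delta'|^2+o(1)\sum_k|\delta_k|^2. \tag{4.13}$$

Finally, sum (4.7) and (4.9) over $k$, and use (4.11)–(4.13), (4.6) and Lemma 3. The coefficient of $\alpha I\sum_kA_k$ is at most $1.02\cdot0.61+o(1)<0.63$. The coefficient of $\mathcal D(s)$ is at most $t^2/(8\lambda)+o(\alpha)\le t^2/(4\lambda)$. All other terms are bounded by $C\alpha(\mathcal N+J(\rho_\gamma-\rho_*))$. ∎
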